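\documentclass[11pt, letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{xspace}
\usepackage{enumitem}
\usepackage{tikz}
\usetikzlibrary{decorations.pathmorphing}
\usepackage[colorlinks=true, linkcolor=blue!60!black, citecolor=blue!60!black]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{observation}[definition]{Observation}
\newtheorem{claim}[definition]{Claim}

\newcommand{\alg}{\ensuremath{\textsc{Alg}}\xspace}
\newcommand{\opt}{\ensuremath{\textsc{Opt}}\xspace}
\newcommand{\mst}{\ensuremath{\textsc{Mst}}\xspace}
\newcommand{\blocking}{\textsc{Blocking}\xspace}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{A lower bound of 7.29 for online graph exploration}
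\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Online graph exploration asks for a short closed walk through all vertices of a weighted graph that is revealed only as it is traversed. A constant-competitive algorithm was found very recently, and the best lower bound on the constant has been 4. We show that no deterministic algorithm is better than 7.29-competitive, even on subcubic planar graphs. The proof assigns a single number, its price, to each building block of the construction, and shows that blocks of any price in the relevant range can be assembled into a cheaper block. The same method gives a lower bound of 9 when the cost is compared with the weight of a minimum spanning tree.
\end{abstract}

\section{Introduction}

We consider the \emph{online graph exploration problem} of Kalyanasundaram and Pruhs~\cite{KP94}. An agent is placed at a vertex $v$ of a connected undirected graph $G$ with non-negative edge weights, of which it has no map. At each vertex that it visits, it is shown the identifiers of the neighbors and the weights of the edges leading to them. It pays the weight of every edge it traverses, and it must see all vertices and come back to $v$.

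We write $\alg(G,v)$ for the cost of a deterministic algorithm \alg, and $\opt(G)$ for the length of a shortest closed walk through all vertices. The algorithm is \emph{$\rho$-competitive} if $\alg(G,v)-\rho\cdot\opt(G)$ is bounded above by a constant independent of $G$ and $v$. The \emph{competitive ratio of the problem} is the infimum of all $\rho$ for which such an algorithm exists.

Whether this ratio is finite was open for three decades, until Baligács, Coester, and Zbysiński~\cite{BCZ26} gave a constant-competitive algorithm. It remains to find its value. The best lower bound so far is 4, due to Baligács~\cite{Bal26a}, and it holds on subcubic planar graphs. On planar graphs, the best upper bound is 16~\cite{KP94,MMS12}.

\paragraph*{Our results.}
Define
\begin{equation}\label{eq:constants}
p^*:=\min_{r>1}\frac{2r(r^2-r+1)}{r^2-1},\qquad
\varphi(p):=2+p+\frac{4}{p-1},\qquad c^*:=\varphi(p^*).
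\end{equation}
The minimum is attained at $r=1.787\ldots$, which gives $p^*=3.92107\ldots$ and $c^*=7.2904\ldots$.

\begin{theorem}\label{thm:main}
No deterministic algorithm for online graph exploration is $\rho$-competitive for any $\rho<c^*$, even on subcubic planar graphs. In particular, the competitive ratio of the problem exceeds $7.29$.
\end{theorem}

The upper bounds in~\cite{KP94,MMS12,BCZ26} are proved by comparing the algorithm with the weight $\mst(G)\le\opt(G)$ of a minimum spanning tree. For analyses of this kind, we obtain a stronger barrier.

\begin{theorem}\label{thm:mst}
For every deterministic algorithm and every $\rho<9$, the difference $\alg(G,v)-\rho\cdot\mst(G)$ is unbounded on subcubic planar graphs.
\end{theorem}

We do not determine the competitive ratio. On planar graphs, it now lies between $7.29$ and $16$.

\paragraph*{Related work.}
On graphs with $n$ vertices, the nearest neighbor rule is $\Theta(\log n)$-competitive~\cite{RSL77}. Baligács~\cite{Bal26b} and Klimm~\cite{Kli26} independently achieved $O(\log n/\log\log n)$ shortly before the constant bound of~\cite{BCZ26}. The bound of 16 on planar graphs is attained by the algorithm \blocking~\cite{KP94,MMS12}, which postpones an edge while a lighter unexplored edge is close. This algorithm is constant-competitive on every class excluding a minor~\cite{BDHS26}. Randomization is known to help on cycles~\cite{BHV26}.

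Miyazaki, Morimoto, and Okabe~\cite{MMO09} proved the tight bound of 2 for unweighted graphs. For weighted graphs, the lower bound was raised to $5/2$ by Dobrev, Královič, and Markou~\cite{DKM12}, to $10/3$ by Birx, Disser, Hopp, and Karousatou~\cite{BDHK21}, and to 4 in~\cite{Bal26a}. We take several ideas from these constructions. They introduced recursively nested blocks, the pair of heavy edges that drops the agent in the middle of a path, and heavy edges that send it back to a vertex it has skipped. From~\cite{Bal26a} we also take blocks of fixed length, the joint accounting of the first and the second traversal of a block, and the use of zero-weight edges to hide endpoints and reduce degrees. Our recurrences in Section~\ref{sec:probes} follow the classical lower bound arguments for searching on a line and on rays~\cite{BN70,Gal80,BCR93}.

Depth-first search is 4-competitive on the graphs of~\cite{Bal26a}, so a better bound needs different graphs. The new ingredients are a construction that changes with the recursion level, stopping rules that profit from an agent that changes direction, and a vertex whose heavy edges mislead the agent many times while the optimum pays for only one of them.

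\section{The adversary model}\label{sec:model}

As in~\cite{Bal26a}, we work with loopless multigraphs and hide the endpoints of edges. At a visited vertex, the agent sees only the identifiers and weights of the incident edges. An edge is \emph{open} if exactly one of its endpoints has been visited. When the agent traverses an open edge, the adversary \emph{reveals} a new vertex: it declares which further open edges end there and which new open edges start there. Until then, it need not decide where an open edge leads. All our strategies work against arbitrary walks. Since algorithms are deterministic, the finished graph reproduces the run from which it was built.

\begin{observation}\label{obs:model}
Every algorithm for online graph exploration yields an agent in this model whose cost on a multigraph $G$ equals the cost of the algorithm on a simple graph $G'$. The graph $G'$ has the same values of \opt and \mst as $G$, and it is planar and subcubic if $G$ is.
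\end{observation}

\begin{proof}
Obtain $G'$ by subdividing every edge $e$ into three edges of weights $0,w(e),0$. Name the new vertices $(e,1)$ and $(e,2)$, where $(e,1)$ is next to the endpoint that is visited first. Regard the algorithm as being at $v$ whenever it is at $v$ or at a new vertex next to $v$. All that it sees there is determined by the history and by the identifiers and weights of the edges at $v$.
\end{proof}

\section{Overview of the proof of Theorem~\ref{thm:main}}

This section is informal. Let $c$ be the ratio that we aim for. A \emph{block} is a graph with two terminals at distance 1. The agent pays for crossing it once, and it pays at least 1 on its way home. The \emph{price} of the block is the amount by which this total falls short of $c$ times the offline cost. A single edge has price $c-2$, and a block of price $-c$ proves the lower bound. We show that blocks of price $p$ can be assembled into a block whose price, after rescaling, is smaller by a fixed amount.

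In the assembly, blocks act as edges of weight 1, which we call \emph{wires}. A path of wires that the agent simply walks along has price $p$ again. Compared with this, every additional step of the agent is a gain of 1 for the adversary. A wire off the main path that the agent traverses twice is a loss of $p$. An ordinary edge used in place of wires is a loss of
\[
h:=c-2-p
\]
per unit of weight. The assembly has two parts (Figure~\ref{fig:parts}).

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.9,
 v/.style={circle,draw,fill=white,inner sep=0pt,minimum size=4mm,font=\footnotesize},
 d/.style={circle,draw,fill=white,inner sep=0pt,minimum size=1.6mm},
 wire/.style={decorate,decoration={snake,amplitude=0.35mm,segment length=2mm}}]
\node[v] (s1) at (0,0) {$s$}; \node[v] (t1) at (2.8,0) {$t$}; \node[v] (z1) at (0.5,1.4) {$z$};
\draw[wire] (s1) -- (t1);
\draw[wire] (s1) to[bend left=45] (z1);
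\draw[wire] (s1) to[bend right=45] (z1);
\node at (1.4,-0.7) {(a)};
\node[v] (s2) at (4,0) {$s$}; \node[v] (o2) at (5.4,0) {$o$}; \node[v] (t2) at (7.6,0) {$t$}; \node[v] (z2) at (4.8,1.3) {$z$};
\draw[very thick] (s2) -- (o2); \draw[very thick] (s2) -- (z2);
\draw[wire] (o2) -- (z2); \draw[wire] (o2) -- (t2);
\node at (5.8,-0.7) {(b)};
\node[v] (s3) at (8.8,0) {$s$}; \node[v] (u) at (14.6,0) {$u$}; \node[v] (t3) at (16.2,0) {$t'$};
\draw[wire] (s3) -- (u); \draw[very thick] (u) -- (t3);
\foreach \i in {1,...,9}{\node[d] (y\i) at (8.9+0.55*\i,0.5) {}; \draw (y\i) -- (8.9+0.55*\i,0);}
\draw[very thick] (u) to[out=105,in=60] (y7);
\draw[very thick] (u) to[out=90,in=60] (y4);
\draw[very thick] (u) to[out=75,in=60] (y1);
\node at (12.5,-0.7) {(c)};
\end{tikzpicture}
\caption{(a) The probe with three arms. (b) The probe with two arms. (c) A chain of probes, with their leftovers drawn as small circles, followed by the gate $u$. Wavy lines are paths of wires in (a) and (b), and the chain in (c). Thick lines are heavy ordinary edges.}\label{fig:parts}
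\end{figure}

A \emph{probe} offers the agent several indistinguishable paths, called arms. If the agent keeps switching between them, the adversary stops at a moment when the switching has cost more than the useless arms. Otherwise, the agent follows one arm for a long time and leaves an unvisited vertex behind, a \emph{leftover}. The offline walk should use every wire only once, so it needs a way out of each useless arm. We either use three arms and join two of them, which works for $p<p^*$, or we use two arms and an extra heavy edge, which works for the remaining $p$ if $h<4/(p-1)$. These conditions cover all $p$ when $c<c^*$.

If many consecutive probes produce leftovers, we place a \emph{gate} after them. This is a vertex with many edges of the same large weight, say 1. Suppose that the agent has cleared the leftovers within distance 1, and clears a further stretch of length $x$ before it takes such an edge. The adversary can let the edge lead onward, which gains $2x+2-h$. It can also let the edge lead to the next leftover, which gains $2-(p-1)x$ and recreates the situation. For $c<9$, one of the two gains is always positive.

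Section~\ref{sec:blocks} sets up the accounting, Section~\ref{sec:probes} constructs the probes, and Section~\ref{sec:gate} analyzes the gate. Section~\ref{sec:final} completes the proofs.

\section{Blocks and their price}\label{sec:blocks}

From now on, fix $c\in(7,9)$. A \emph{block strategy} is an adversarial strategy that starts from a visited vertex $s$ and builds a connected multigraph $B$, the \emph{block}, with a \emph{target} $t\ne s$. The play ends when the agent first visits $t$, and the adversary then fixes the unrevealed part of $B$. We require that $B$ has a plane drawing with $s$ and $t$ on the outer face, and that the number and the weights of its edges are bounded independently of the agent's walk. In particular, an unfinished play can always be finished by letting the agent take open edges until it finds $t$.

Let $\alg_B$ be the cost of the agent during the play, let $l_B:=d(s,t)$ be the \emph{length} of $B$, and let $\opt_B$ be the length of a shortest walk from $s$ to $t$ that visits all vertices.

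\begin{definition}
A block strategy has \emph{price} $p$ if every play satisfies $l_B=1$ and
\[
c\cdot\opt_B-(\alg_B+1)\le p .
\]
\end{definition}

A \emph{layout strategy} is a block strategy with integer weights in which some edges of weight 1 are marked as \emph{wires} when they appear. The other edges are \emph{ordinary}. We require that the resulting \emph{layout} $H$ has a walk from $s$ to $t$ that visits all vertices and uses each wire exactly once. Let $O_H$ be the least cost of the ordinary edges on such a walk. A \emph{discovery wire} is a wire through which the agent reaches a new vertex during the play. Let $W_H$ be the number of wires, and $N_H$ the number of wires that are not discovery wires. For parameters $p$ and $C\ge0$, the \emph{profit} of the play is
\begin{equation}\label{eq:profit}
\Pi_H:=\alg_H+(p+1)\,l_H-(p+2)\,W_H-c\,O_H-C\,N_H .
\end{equation}

\begin{lemma}\label{lem:substitution}
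Suppose that some block strategy has price $p$. Then there is $C\ge0$ with the following property. If a layout strategy has the same length $l$ in all plays and always has profit at least $\gamma l$, then some block strategy has price $p-\gamma$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ have price $p$, and choose $C\geq 0$ with $c\cdot\opt_{B'}\le p+2+C$ for all blocks $B'$ built by $\mathcal A$. We follow the layout strategy. Whenever a wire $e$ is to appear at a vertex, we instead start a copy of $\mathcal A$ there, which builds a block $B_e$. If the agent reaches the target of $B_e$ from within $B_e$, we count this as a traversal of $e$ and identify the target with the vertex that the layout strategy reveals. If the layout strategy fixes the other end of $e$ earlier, we finish the play in $B_e$ with an arbitrary imagined walk and identify its target with that end. This is consistent with what the agent has seen, because the target of $B_e$ is still unvisited. The resulting graph $B$ is a block, and $l_B=l$.

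The successive layout vertices visited by the agent form a walk in $H$. Every passage through a block $B_e$ costs at least 1. If $e$ is a discovery wire, then the moves inside $B_e$ up to the end of the first passage form a play against $\mathcal A$ and cost $\alg_{B_e}$. Hence
\[
\alg_B\ge\alg_H+\sum_{e\text{ discovery wire}}(\alg_{B_e}-1),
\qquad
\opt_B\le O_H+\sum_{e\text{ wire}}\opt_{B_e}.
\]
For a discovery wire, $c\cdot\opt_{B_e}-(\alg_{B_e}-1)\le p+2$. Therefore
\[
c\cdot\opt_B-\alg_B-l\le c\,O_H+(p+2)W_H+CN_H-\alg_H-l=pl-\Pi_H\le(p-\gamma)l .
\]
Dividing all weights by $l$ proves the lemma.
\end{proof}

We form a \emph{chain} of layouts by starting each one at the target of its predecessor, at the moment when that target is reached.

\begin{observation}\label{obs:chain}
A single wire has profit $0$. The profit of a chain is at least the sum of the profits of its members, plus any cost that the agent incurs inside a member after first reaching the target of that member.
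\end{observation}

\begin{proof}
For a single wire, \eqref{eq:profit} reads $1+(p+1)-(p+2)$. In a chain, $l$, $W$, and $O$ add up, $N$ is at most the sum over the members, and the costs in question belong to different moves.
\end{proof}

\section{Probe constructions}\label{sec:probes}

\begin{definition}\label{def:probe}
Let $\gamma\in(0,1]$. We say that $p$ \emph{admits $\gamma$-probes} if, for every $C\ge0$, there is $K\geq 1$ such that, for every integer $M\ge K$, there is a layout strategy in which every play ends in one of the following ways.
\begin{enumerate}[label=P\arabic*)]
\item We have $1\le l_H\le M$ and $\Pi_H\ge\gamma\, l_H$.
\item We have $l_H=M$ and $\Pi_H\ge-K$. Moreover, there is an unvisited vertex $z$, the \emph{leftover}, with $d(s,z)\le K$, and $H$ has a plane drawing with $s,z,t$ on the outer face.
\end{enumerate}
\end{definition}

Note that $K$ may depend on $C$, but $\gamma$ may not. Our probes have at most one cycle, so they are outerplanar and the conditions on drawings hold.

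Each probe grows two or three \emph{arms} from a \emph{center} $o$. The center has one open wire for each arm. Unless stated otherwise, traversing the open wire of an arm reveals a vertex with one new open wire. The \emph{length} of an arm is the number of its wires that have been traversed. We denote the current lengths by $a_1\ge a_2\ge a_3$, omitting $a_3$ if there are two arms. One longest arm is the \emph{leader}. It is arbitrary at first, and it changes only when another arm becomes strictly longer.

The visits to $o$ cut the agent's walk into \emph{excursions}. Let $S$ be the total cost of the excursions completed so far. A completed excursion that reaches depth $x$ in an arm costs at least $2x$, so $S\ge2a_1$ whenever the current excursion began at $o$ with an edge outside the leader. A \emph{test} is the first traversal of an open wire during an excursion into an arm other than the leader. The values $a_j$ at a test are those just before this traversal. At a test, the adversary either \emph{closes} the probe or lets the test \emph{pass}, in which case the arm grows as usual.

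After the excursion of a passed test, only the leader can grow until the next test. Consequently,
\begin{equation}\label{eq:second}
\text{$a_2$ is at most the value of $a_1$ at the last passed test, and $a_2=0$ if there is none.}
\end{equation}

\subsection{Three arms}

\begin{lemma}\label{lem:three}
For every $p_1\in(0,p^*)$, there is $\gamma>0$ such that every $p\in[-c,p_1]$ admits $\gamma$-probes.
\end{lemma}

\begin{proof}
Fix $p_2\in(p_1,p^*)$, and let $\lambda:=(p_1+2)/(p_2+2)$ and $\gamma:=1-\lambda$. Given $C$, choose an integer $K_0$ with $\lambda K_0\ge C+2p_1+3$.

\medskip\noindent\textbf{Construction.}
We grow three arms from $o=s$. The adversary closes at a test if
\begin{equation}\label{eq:rule3}
S>(p_2+2)a_2+p_2a_3+K_0 .
\end{equation}
It then lets the open wires of the two other arms than the leader end in a common vertex $z$, and the open wire of the leader end in $t$. If instead an arm reaches length $M$, its last vertex is $t$, and the open wires of the other two arms end in the leftover $z$. In both cases, there is a walk from $s$ around the cycle and then to $t$ that uses each wire once, so $O_H=0$.

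\medskip\noindent\textbf{Analysis.}
Suppose that the adversary closes. Then $l_H=a_1+1\leq M$, $W_H=a_1+a_2+a_3+3$, and $N_H=1$. The agent goes from $s$ to $z$, back to $s$, and to $t$, so $\alg_H\ge S+2(a_3+1)+a_1+1$. Hence
\[
\Pi_H\ge S-(p+2)a_2-pa_3-2p-2-C .
\]
We have $p\le p_1\le\lambda p_2$ and $p+2\le\lambda(p_2+2)$. By \eqref{eq:rule3} and $S\geq 2a_1$, we obtain
\[
\Pi_H\ge S-\lambda(S-K_0)-2p_1-2-C\ge\gamma S+1\ge\gamma\,l_H ,
\]
which is P1). For the other outcome we need the following.

\begin{claim}\label{clm:three}
There is $K_1$, depending only on $p_2$ and $K_0$, such that $a_1\le K_1$ at every passed test.
\end{claim}

\begin{proof}
Suppose that tests $1,\dots,q$ pass. For $1\le i<q$, let $x_i$ be the largest depth reached from the excursion of test $i$ up to, but excluding, the excursion of test $i+1$. Let $x_0$ be the largest depth reached before the excursion of test 1. Let $X_1\ge X_2\ge X_3$ be the three largest entries of $x_0,\dots,x_{i-1}$, padded with zeros.

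We show by induction that $a_j\le X_j$ at test $i$, for $j=1,2,3$. Before test 1, only the leader grows. For the step, it suffices to bound the lengths at test $i+1$ by three different entries of the list $(a_1,a_2,a_3,x_i)$, where the $a_j$ are taken at test $i$. This is clear if only one arm grows in between. Otherwise, the tested arm and the old leader grow, and the latter has remained the leader. Then the tested arm has length at most $a_1$, the leader has length at most $x_i$, and the third arm is unchanged. This completes the induction. Since test $i$ passes,
\begin{equation}\label{eq:pass3}
2(x_0+\dots+x_{i-1})\le S\le(p_2+2)X_2+p_2X_3+K_0 .
\end{equation}

Call an entry \emph{large} if it exceeds the value of $X_2$ for the preceding entries. Only large entries change $X_1$ or $X_2$. Let $\nu$ be their number. Let $\alpha_n$ and $\beta_n$ be the values of $X_1$ and $X_2$ just after the $n$-th large entry, with $\alpha_0=\beta_0=0$. At that moment $X_3=\beta_{n-1}$. Moreover, $\beta_n\le\beta_{n+1}\le\alpha_n$, and by induction the first $n$ large entries have sum $\beta_1+\dots+\beta_n+\alpha_n$. Thus \eqref{eq:pass3} gives
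\begin{equation}\label{eq:beta}
2(\beta_1+\dots+\beta_{n+1})\le(p_2+2)\beta_n+p_2\beta_{n-1}+K_0\qquad(1\le n<\nu).
\end{equation}
Let $U_n:=\beta_1+\dots+\beta_n-K_0/2$. Since $\beta_n\ge1$ for $n\ge2$, we have $U_n>0$ for $n\ge K_0+2$. For such $n$, put $r_n:=U_{n+1}/U_n\ge1$. Inequality \eqref{eq:beta} says that $2U_{n+1}+2U_{n-1}+p_2U_{n-2}\le(p_2+2)U_n$, that is,
\begin{equation}\label{eq:ratios}
2r_n+\frac{2}{r_{n-1}}+\frac{p_2}{r_{n-1}r_{n-2}}\le p_2+2\qquad(K_0+4\le n<\nu).
\end{equation}
Consider $f(r):=2r+2/r+p_2/r^2-p_2-2$. We have $f(1)=2$, and $f(r)>0$ for $r>1$ is equivalent to $p_2<2r(r^2-r+1)/(r^2-1)$, which holds by \eqref{eq:constants}. As $f(r)\to\infty$ for $r\to\infty$, there is $\eta>0$ with $f\ge2\eta$ on $[1,\infty)$. With $\mu:=\max\{r_{n-1},r_{n-2}\}$, inequality \eqref{eq:ratios} yields $r_n<3$ and
\[
r_n\le\mu-f(\mu)/2\le\mu-\eta .
\]
So the maximum of two consecutive ratios drops by $\eta$ every two steps, while staying in $[1,3]$. This bounds $\nu$ in terms of $K_0$ and $\eta$. Since $\beta_1=0$, and $\beta_{n+1}\le5\beta_n+K_0$ by \eqref{eq:beta}, the value $\beta_\nu$ is bounded as well. Finally, at test $q$ we have $2a_1\le S\le10\beta_\nu+K_0$.
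\end{proof}

If an arm reaches length $M$, then $a_3\le a_2\le K_1$ by \eqref{eq:second} and the claim. We have $\alg_H\ge l_H=M$, $W_H\le M+2K_1+2$, $N_H=2$, and $p+2<6$. Hence $\Pi_H\ge-6(2K_1+2)-2C$ and $d(s,z)\le K_1+1$. This is P2) for a suitable $K$.
\end{proof}

\subsection{Two arms}

For a probe with two arms, let $y_1<y_2<\cdots$ be the distinct positive values of $a_1$ at passed tests. Put $T_j:=y_1+\dots+y_j$, and $y_j:=T_j:=0$ for $j\le0$. The numbers $y_j$ are the depths of different excursions. Together with \eqref{eq:second}, this gives
\begin{equation}\label{eq:records}
S\ge2T_j\text{ at every passed test with }a_1=y_j,\quad\text{and}\quad a_2\le y_{j-1}\text{ at the first such test.}
\end{equation}

\begin{lemma}\label{lem:two}
Let $p\in(3,c-2]$ and $\epsilon\in(0,1)$ satisfy $c+\epsilon\le\min\{\varphi(p),7.3\}$. Then $p$ admits $(\epsilon/28)$-probes.
\end{lemma}

\begin{proof}
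Recall that $h=c-2-p\ge0$, and let $g:=h+\epsilon$. The assumptions give $g\le4/(p-1)<2$ and $p+g\le5.3$. By the AM--GM inequality, $(p-3)g\le1.15^2$. Hence
\begin{equation}\label{eq:g}
(p-1)g\le4\qquad\text{and}\qquad p(p-3)g\le5.3\cdot1.15^2<8 .
\end{equation}
Given $C$, choose an integer $w\ge2(C+7)/\epsilon$. We will take $K>w$.

\medskip\noindent\textbf{Construction.}
The vertex $s$ has two ordinary edges of weight $w$. The one that the agent takes first leads to the center $o$, from which we grow two arms. The adversary closes in two situations:
\begin{enumerate}[label=(\roman*)]
\item at a test with $S>pa_2+gw$;
\item when the agent takes the second edge at $s$.
\end{enumerate}
It then lets the second edge at $s$ and the open wire of the arm that is not the leader end in a common vertex $z$. The open wire of the leader ends in $t$. If instead an arm reaches length $M-w$, its last vertex is $t$, and the two remaining open edges end in the leftover $z$. In all cases, the walk from $s$ through $z$ and $o$ to $t$ shows that $O_H\le w$.

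\begin{claim}\label{clm:two}
At every passed test, $(p-1)a_1-S\le(2-g)w$ and $a_1<2w$.
\end{claim}

\begin{proof}
By \eqref{eq:records}, it suffices to show that $F_j:=(p-1)y_j-2T_j\le(2-g)w$ and $y_j<2w$. Both hold for $j=0$. By (i) and \eqref{eq:records}, we have $2T_j\le py_{j-1}+gw$. With $\theta:=p/2-1$, this reads
\begin{equation}\label{eq:y}
y_j\le\theta y_{j-1}-T_{j-2}+gw/2 ,
\end{equation}
which also holds for $j\le0$. Let $\kappa:=(p-3)\theta-2$. Substituting \eqref{eq:y} into $F_j=(p-3)y_j-2y_{j-1}-2T_{j-2}$ gives
\[
F_j\le\kappa y_{j-1}-(p-1)T_{j-2}+(p-3)gw/2 .
\]
If $\kappa\le0$, then $F_j+gw\le(p-1)gw/2\le2w$ by \eqref{eq:g}. If $\kappa>0$, then $4<p\le5.3$, so $\kappa\theta\le1.795\cdot1.65<3<p-1$. Applying \eqref{eq:y} to $y_{j-1}$ then gives $\kappa y_{j-1}\le(p-1)T_{j-2}+\kappa gw/2$, and hence
\[
F_j+gw\le(p-1+\kappa)\,gw/2=p(p-3)\,gw/4\le2w .
\]
This proves the first bound. The second follows by induction from
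\[
2y_j\le py_{j-1}+gw-2T_{j-1}=y_{j-1}+F_{j-1}+gw\le y_{j-1}+2w .\qedhere
\]
\end{proof}

\noindent\textbf{Analysis.}
By \eqref{eq:second} and the claim, $a_2+1\le2w$ at all times. Hence $d(o,z)=a_2+1$ in the finished layout. Suppose that the adversary closes. Then $l_H=w+a_1+1\le M$, $W_H=a_1+a_2+2$, and $N_H\le1$.

In situation (i), we have $\alg_H\ge w+S+2(a_2+1)+a_1+1$, and so
\begin{equation}\label{eq:close1}
\Pi_H\ge S-p(a_2+1)-hw-C\ge\epsilon w-p-C .
\end{equation}

In situation (ii), we first show that $S-(p+1)a_2\ge(g-2)w$. If there has been no test, then $a_2=0$ and this is clear. Otherwise, let $a_1'$ and $S'$ be the values at the last test. Its excursion has been completed and has reached depth at least $a_2$, so $S\ge S'+2a_2$. Also $a_2\le a_1'$ by \eqref{eq:second}. Thus $S-(p+1)a_2\ge S'-(p-1)a_1'\ge(g-2)w$ by the claim. In its current excursion, the agent pays $2w$ to go from $o$ via $s$ to $z$. Therefore $\alg_H\ge w+S+2w+(a_2+1)+a_1+1$, and
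\begin{equation}\label{eq:close2}
\Pi_H\ge S+2w-(p+1)(a_2+1)-hw-C\ge\epsilon w-p-1-C .
\end{equation}

In both situations, $\Pi_H\ge\epsilon w/2$ by the choice of $w$. Using $S\ge2a_1$ and $a_2+1\le2w$ in the first inequalities of \eqref{eq:close1} and \eqref{eq:close2}, we also get $\Pi_H\ge2a_1-(2p+h)w-C\ge2a_1-12w$. If $a_1\le12w$, then $l_H\le14w$ and $\Pi_H\ge\epsilon l_H/28$. Otherwise, $\Pi_H\ge a_1\ge l_H/2$. This is P1).

If an arm reaches length $M-w$, then $\alg_H\ge l_H=M$, $W_H\le M+w$, and $N_H=1$. Hence $\Pi_H\ge-(p+2+c)w-C$ and $d(s,z)\le w$. This is P2) for a suitable $K$.
\end{proof}

\section{Recursive block construction}\label{sec:gate}

We now turn probes into a cheaper block. This step works for all $c\in(7,9)$.

\begin{lemma}\label{lem:gate}
For every $\gamma\in(0,1]$, there is $\gamma'>0$, depending only on $c$ and $\gamma$, such that the following holds for all $p\in[-c,c-2]$. If $p$ admits $\gamma$-probes and some block strategy has price $p$, then some block strategy has price $p-\gamma'$.
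\end{lemma}

\begin{proof}
We use the constants
\[
\delta:=\frac{9-c}{2},\qquad m:=\Bigl\lceil\frac{40}{\delta}\Bigr\rceil,\qquad k:=\Bigl\lceil\frac{34(m+1)}{\delta}\Bigr\rceil,\qquad n:=k+m(7k+2),
\]
which depend only on $c$, and the threshold $\xi:=\max\{0,(5-p-\delta)/2\}\le7$. Since $h-2=5-p-2\delta$, and since $(p-1)(5-p-\delta)\le(4-\delta)^2/4$, we have
\begin{equation}\label{eq:xi}
2\xi-(h-2)\ge\delta\qquad\text{and}\qquad 2-(p-1)x\ge\delta/2\quad\text{for all }x\in[0,\xi].
\end{equation}
Take $C$ from Lemma~\ref{lem:substitution} and $K$ from Definition~\ref{def:probe}. Choose an integer $M\ge2nK/\gamma$ and let $D:=2M$. We give a layout strategy of length exactly $(n+k)D$ and profit at least $\gamma D/4$. By Lemma~\ref{lem:substitution}, this proves the lemma with $\gamma':=\gamma/(4(n+k))$.

\medskip\noindent\textbf{The chain.}
To build a \emph{segment}, we chain probes until one of them has a leftover or their total length is at least $M$. We then append wires until the length is exactly $D$. By Observation~\ref{obs:chain}, a segment without a leftover has profit at least $\gamma M$. A segment with a leftover has profit at least $-K$, and its leftover is within distance $M+K\le D$ of its start.

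We chain $n$ segments and call the last vertex $u$. Suppose that some leftover is visited before $u$. Then the agent has gone from the target of the corresponding probe to the leftover and back, at an additional cost of at least $2(M-K)\ge\gamma M$. If this happens, or if some segment has no leftover, the chain has profit at least $\gamma M-nK\ge\gamma D/4$. In these cases we append $kD$ wires and are done.

So assume that all $n$ segments have unvisited leftovers when $u$ is reached. The chain then has profit at least $-nK\ge-D$. We number the segments backwards: segment $j$ runs from $v_j$ to $v_{j-1}$ and has leftover $z_j$, where $v_0=u$ and $v_n=s$.

\medskip\noindent\textbf{The gate.}
We reveal $u$ with $m+2$ open ordinary edges of weight $kD$. First, we wait until the agent is in segment $j_0:=k$. Either it walks to $v_{k-1}$, or it takes an open edge at $u$ before that, and we let this edge lead to $z_k$. This costs at least $(k-1)D$.

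The play continues in rounds. Round $i\ge1$ starts with the agent in segment $j_{i-1}$ and ends with its next traversal of an open edge at $u$. Let $x_i\geq 0$ be largest such that the agent visits $v_{j_{i-1}+x_i}$ during the round, and let $x_i:=0$ if it visits no such vertex.
\begin{itemize}
\item If $x_i<\xi k$ and $i\le m$, the edge leads to $z_{j_i}$, where $j_i:=j_{i-1}+x_i+2$.
\item Otherwise, this edge and all other open edges at $u$ lead to a new vertex $t'$, and round $i$ is the last one.
\end{itemize}
In the first case, $j_i\le n$ by the choice of $n$. Since reaching $u$, the agent has stayed in the segments of index less than $j_i$, so $z_{j_i}$ is indeed unvisited and can receive the edge. After $t'$, we append wires until the length is $(n+k)D$. This is possible because $d(s,t')\le nD+kD$, and it does not decrease the profit.

We can draw the segments side by side with their leftovers facing upwards, and draw the edges from $u$ to the leftovers as nested arcs above them. So the layout is planar with both terminals on the outer face.

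\medskip\noindent\textbf{Analysis.}
Let $q\le m+1$ be the number of rounds. During round $i$, the segments of index greater than $j_{i-1}$ are attached to the rest of the revealed graph only at $v_{j_{i-1}}$. The agent therefore pays at least $2x_iD$ inside them. It pays at least $(k-1)D$ more to get from segment $j_{i-1}\ge k$ to $u$, whether along the chain or through an edge of the gate. Finally, it pays $kD$ for the open edge. So round $i$ costs at least $(2x_i+2k-1)D$.

Next we determine the length. A shortest path from $s$ to $u$ either follows the chain, or ends with a gate edge from some $z_j$ with $k\le j\le j_{q-1}$. In both cases its length is at least $(n-j_{q-1}+k)D$. There is a path that is longer than this by at most $D$, namely the chain if $q=1$, and the path through $z_{j_{q-1}}$ otherwise. Since $j_{q-1}=k+\sum_{i<q}(x_i+2)$, we obtain
\[
d(s,t')-nD=\Bigl(k-\sum_{i<q}(x_i+2)+\vartheta\Bigr)D\qquad\text{for some }\vartheta\in[0,1].
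\]
Compared with the chain, $W$ is unchanged, $N$ has not increased, and $O$ has increased by at most $kD$, since the offline walk needs only one edge from $u$ to $t'$. Using $|p+1|\le8$, the profit $\Pi$ up to $t'$ satisfies
\begin{align*}
\frac{\Pi}{D}&\ge-1+(k-1)+\sum_{i\le q}(2x_i+2k-1)+(p+1)\Bigl(k-\sum_{i<q}(x_i+2)+\vartheta\Bigr)-ck\\
&\ge\bigl(2x_q-(h-2)k\bigr)+\sum_{i<q}\bigl(2k-(p-1)x_i\bigr)-17q .
\end{align*}
By \eqref{eq:xi}, each term of the last sum is at least $\delta k/2$. If $x_q\ge\xi k$, the first bracket is at least $\delta k$. Otherwise $q=m+1$, so the sum is at least $20k$, while the first bracket is at least $-14k$ because $h\le2c-2<16$. In both cases,
\[
\Pi/D\ge\delta k-17(m+1)\ge\delta k/2\ge1 .\qedhere
\]
\end{proof}

\section{Completing the proofs}\label{sec:final}

\subsection{Reducing the degrees}

Suppose that the adversary, on revealing a vertex, replaces it by a tree of zero-weight edges and distributes the incident edges over this tree. The agent's walk projects to a walk of the same cost in the original graph, and distances and offline costs do not change. Only planarity needs care, because the agent sees the tree before it chooses among edges of equal weight.

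\begin{observation}\label{obs:subcubic}
The blocks obtained from a single edge by repeatedly applying Lemma~\ref{lem:gate} with the above probes can be made subcubic, keeping them planar.
\end{observation}

\begin{proof}
Wherever we identified a terminal of a block or layout with another vertex, we join the two by a zero-weight edge instead. The only vertices of degree greater than 3 are then the centers of the probes with three arms and the vertices $u$ and $t'$ of the gates. We split such a center into two adjacent vertices of degree 3. The probe still has only one cycle, so it remains outerplanar.

We replace $u$ by a complete binary tree of depth $m+1$ rooted at $u$, with one edge of weight $kD$ at each leaf. At all times, the open ones among these edges will be those below one \emph{current node}, initially the root. Suppose that the agent takes an open edge that is to lead to a leftover. Consider the subtree containing this edge that is rooted at a child of the current node. We let all heavy edges of this subtree end at the corresponding leaves of a mirror copy of it, and join the root of the copy to the leftover by a zero-weight edge. The other child becomes the current node. This happens at most $m+1$ times. In the last round, the edges below the current node are joined to $t'$ in the same way.

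After contracting the trees, some gate edges merely have parallel copies, which does not affect the analysis. A tree joined leaf by leaf to its mirror image can be drawn in place of a single edge. These groups of edges leave the path of current nodes in the order in which their leftovers occur along the chain, so they can again be drawn as nested arcs.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\rho<c^*$. Choose $c$ with $\max\{\rho,7\}<c<c^*$, and let $\epsilon:=(c^*-c)/2$. The function $\varphi$ is increasing on $[3,\infty)$ and $\varphi(3)=7$. So there is $p_1\in(3,p^*)$ with $\varphi(p_1)=c+\epsilon<7.3$. Lemma~\ref{lem:three} applies to all $p\in[-c,p_1]$, and Lemma~\ref{lem:two} applies to all $p\in[p_1,c-2]$. Hence there is one $\gamma>0$ such that every $p\in[-c,c-2]$ admits $\gamma$-probes.

A single edge of weight 1 has price $c-2$. Each application of Lemma~\ref{lem:gate} lowers the price by the same $\gamma'>0$, so after finitely many applications we have a block strategy of price at most $-c$. By Observation~\ref{obs:subcubic}, we may assume that its blocks are subcubic and planar.

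We play this strategy against an exploration algorithm started at $s$, using Observation~\ref{obs:model}. The algorithm has to reach $t$ and then return to $s$. Thus
\[
\alg(B,s)\ge\alg_B+1\ge c\,(\opt_B+1)\ge c\cdot\opt(B).
\]
The same holds if the adversary multiplies all weights by a factor $\Lambda$, and then $\opt(B)\ge\Lambda$. So $\alg(B,s)-\rho\cdot\opt(B)\ge(c-\rho)\Lambda$ is unbounded. \qed

\subsection{Proof of Theorem~\ref{thm:mst}}

Let $\max\{\rho,7\}<c<9$. We redefine $\opt_B$ as $\mst(B)$. In a layout, we drop the requirement on walks and let $O_H$ be the least weight of a set of ordinary edges that, together with the wires, connects $H$. Lemma~\ref{lem:substitution}, Observation~\ref{obs:chain}, and Lemma~\ref{lem:gate} remain valid with the same proofs, taking unions of connected spanning subgraphs in place of concatenations of walks. An arm may now be a dead end, and we show that every $p\in[-c,c-2]$ admits $(1/15)$-probes.

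Grow two arms from $o=s$, and close at a test if $S>7.5a_2+8$. The tested wire then ends in a leaf, and the open wire of the leader ends in $t$. We have $\alg_H\ge S+2(a_2+1)+a_1+1$, $l_H=a_1+1$, $W_H=a_1+a_2+2$, and $O_H=N_H=0$. Since $p<7$,
\[
\Pi_H\ge S-7(a_2+1)\ge(S+7)/15\ge l_H/15 .
\]
If instead an arm reaches length $M$, its last vertex is $t$, and the other arm ends in a leaf $z$, the leftover. Then $\Pi_H\ge-9(a_2+1)-C$ and $d(s,z)=a_2+1$. By \eqref{eq:second}, it remains to bound the numbers $y_j$ by a constant.

By \eqref{eq:records}, we have $2T_j\le7.5y_{j-1}+8$. The numbers $U_j:=T_j-4$ are positive for $j\ge3$ and satisfy $2U_j\le7.5(U_{j-1}-U_{j-2})$. For $j\ge5$, the ratios $r_j:=U_j/U_{j-1}\ge1$ therefore satisfy
\[
2r_j\le7.5-7.5/r_{j-1}\le2r_{j-1}-0.2 ,
\]
because $2r+7.5/r\ge2\sqrt{15}>7.7$ for all $r>0$. As $r_5<3.75$, there are boundedly many $y_j$. Since $y_j\le4y_{j-1}+4$, they are bounded.

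These probes are subcubic, so Observation~\ref{obs:subcubic} still applies. As before, we obtain a block strategy of price at most $-c$, which forces $\alg(B,s)\ge\alg_B+1\ge c\cdot\mst(B)$. Scaling the weights completes the proof. \qed

\end{document}
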